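\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bp}{\mathbf p}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\dimu}{\underline{dim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\reg}{reg}

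\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\title{Dimension vectors of elementary representations of wild quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20}

\begin{document}

\begin{abstract}
Let $Q$ be a connected wild quiver without oriented cycles. We prove that, over any algebraically closed field, a regular dimension vector $\bd$ belongs to an elementary representation if and only if $\langle \be,\bd-\be\rangle<0$ for every elementary dimension vector $\be$ such that $\bd-\be$ is regular and non-zero. The elementary representations then form a dense open set. Together with an explicit bound, this determines all Coxeter orbits of elementary dimension vectors of $Q$ in finitely many steps, and extends Bissinger's classification from Kronecker quivers to all wild quivers. The recursion disappears for two vertices, but has unbounded depth for three. For the $r$-Kronecker quiver we obtain the exact number of orbits, which is $\frac12r^2\log r+O(r^2)$, and prove a sharp bound that Bissinger had observed numerically.
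\end{abstract}

\maketitle

\section*{Introduction}

We fix an algebraically closed field $\kk$, of any characteristic, and a finite connected wild quiver $Q$ without oriented cycles. A non-zero regular representation of $Q$ is \emph{elementary} if it is not an extension of two non-zero regular representations. Every regular representation is filtered by elementary ones, so one would like to know which dimension vectors they have. We write $\cR_Q$ for the set of dimension vectors of non-zero regular representations, and $\cE_Q\subseteq\cR_Q$ for the set of those of elementary representations.

The first set has a numerical description in terms of the Coxeter transformation $\Phi$: it consists of the vectors $\bd\ne0$ with $\Phi^t\bd\ge0$ for all $t\in\ZZ$ (see \cite[Lemma 1]{Rin13}). Concerning the second, Kerner and Lukas \cite{Luk92,KL96} proved that the number $e(Q)$ of $\Phi$-orbits in $\cE_Q$ is finite, and some examples are computed in \cite{Luk92}. More recent work deals with the Kronecker quiver $K_r$, which has two vertices and $r\ge3$ parallel arrows. Up to shift and duality, one may then assume that the dimension vector lies in
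\[ \cF_r=\{(x,y)\in\NN^2\mid \tfrac2r x\le y\le x\}. \]
Ringel \cite{Rin16} settled the case $r=3$, and Liu \cite{Liu23} obtained partial results for larger $r$. Bissinger \cite{Bis24} solved the problem for all $r$: a vector $(x,y)\in\cF_r$ lies in $\cE_{K_r}$ exactly when
\[ (\ast)\qquad y\le\min\Big\{\lfloor\tfrac xr\rfloor+\frac{x}{\lfloor x/r\rfloor}-r,\ \lceil\tfrac xr\rceil-\frac{x}{\lceil x/r\rceil}+r,\ r-1\Big\}, \]
the first entry being omitted for $x<r$. He also showed that the elementary representations are dense and open in this case. His proof uses relative projective representations and the equal socle property, both of which are specific to $K_r$.

In this article we treat arbitrary wild quivers. Let $\langle-,-\rangle$ be the Euler form, and write $\be\prec\bd$ if both $\be$ and $\bd-\be$ lie in $\cR_Q$.

\begin{theoremA}\label{A}
For $\bd\in\cR_Q$ we have
\[ \bd\in\cE_Q\iff \langle\be,\bd-\be\rangle<0\ \text{ for all }\be\in\cE_Q\text{ with }\be\prec\bd. \]
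In this case the elementary representations form a dense open subset of the variety of representations with dimension vector $\bd$.
\end{theoremA}

The right-hand side involves only finitely many vectors, all smaller than $\bd$. So the theorem determines $\cE_Q$ from the Euler form alone. We complement it by an effective version of the theorem of Kerner and Lukas. Put $|\bd|=\sum_id_i$, and let $\bp$ be the dimension vector of the path algebra $\kk Q$.

\begin{theoremA}\label{B}
There is $\bv\in\cR_Q$ with $\bv+\bp\in\cR_Q$. For any such $\bv$, every $\Phi$-orbit in $\cE_Q$ contains a vector $\bd$ with
\[ |\bd|\le|\bv+\bp|\,\big(|\Phi\bv|+|\Phi^2\bv|\big). \]
The set $\cE_Q$ does not depend on $\kk$, and there is an algorithm that computes from $Q$ the number $e(Q)$ and a representative of each orbit.
\end{theoremA}

It is natural to ask whether the recursion in Theorem \ref{A} can be removed, most simply by letting $\be$ run through all regular vectors $\be\prec\bd$. To make the question precise, put $\cS_0=\cR_Q$ and
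\[ \cS_{m+1}=\{\bd\in\cR_Q\mid\langle\be,\bd-\be\rangle<0\text{ for all }\be\in\cS_m\text{ with }\be\prec\bd\}. \]
Thus $\cS_m$ is the result of cutting off the recursion at depth $m$.

\begin{theoremA}\label{C}
The following statements hold.
\begin{enumerate}
\item If $Q$ has two vertices, then $\cE_Q=\cS_1$.
\item For each $m\ge1$ there is a wild quiver $Q$ with three vertices such that $\cE_Q\ne\cS_m$.
\item Deciding whether $\bd\in\cE_Q$ is coNP-hard, when $\bd$ and the adjacency matrix of $Q$ are given in binary.
\end{enumerate}
\end{theoremA}

In particular, unless $\mathrm P=\mathrm{NP}$, no criterion for all wild quivers can be evaluated in polynomial time in this input, as $(\ast)$ can. We do obtain a closed criterion for a family of dimension vectors of star-shaped quivers with any number of vertices (Theorem \ref{star}). For Kronecker quivers it leads to a short proof of $(\ast)$ and to the following result. Its second part was suggested, on the basis of computations for $5\le r\le500$, in \cite[Section 5]{Bis24}.

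\begin{theoremA}\label{D}
Let $r\ge3$.
\begin{enumerate}
\item We have
\[ e(K_r)=(r-2)(r+1)+2\sum_{i,j\ge1}\max\{0,\,r+1-2ij-i-j\}=\tfrac12r^2\log r+O(r^2). \]
\item For $r\ne4$, the largest value of $y$ among all $(x,y)\in\cE_{K_r}\cap\cF_r$ is $\lceil r/2\rceil$.
\end{enumerate}
\end{theoremA}

Let us compare our proof with the earlier ones. As in \cite{Bis24}, the geometric input is Schofield's theory of general subrepresentations \cite{Sch92}. For $K_r$, Reineke \cite[3.4]{Rei24} and Bissinger \cite[2.8]{Bis24} reduced Schofield's conditions to a single inequality by comparing slopes in the plane. We show that this reduction holds for every quiver, provided that the dimension vectors of the subrepresentation and of the quotient are regular and one of them is elementary (Proposition \ref{key}). The comparison of slopes is replaced by Ringel's description of the subrepresentations of an elementary representation. No other case is needed, since every non-zero regular representation has an elementary subrepresentation with regular quotient.

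Section 1 collects the results that we quote. Theorems \ref{A} and \ref{B} are proved in Section 2. Section 3 treats stars and Kronecker quivers, Section 4 the depth of the recursion, and Section 5 contains examples.

\section{Preliminaries}

All representations are finite dimensional. Vectors are compared componentwise.

\subsection{Wild quivers}
We refer to \cite{Ker96} for the facts in this subsection. Let $1,\dots,n$ be the vertices of $Q$, and let $S(i)$, $P(i)$, $I(i)$ be the corresponding simple, indecomposable projective and indecomposable injective representations. The Euler form is
\[ \langle\ba,\bb\rangle=\sum_ia_ib_i-\sum_{i\to j}a_ib_j, \]
where the second sum runs over all arrows, and $q(\ba)=\langle\ba,\ba\rangle$ is the Tits form. If $\tau$ denotes the Auslander--Reiten translation, then
\[ \langle\dimu M,\dimu N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N),\qquad \Ext^1(M,N)\cong\Hom(N,\tau M)^*. \]
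The Coxeter transformation preserves the Euler form. It sends $\dimu P(i)$ to $-\dimu I(i)$, and $\dimu M$ to $\dimu\tau M$ for $M$ indecomposable and not projective.

A representation is preprojective, regular or preinjective if all its indecomposable summands are. For $P$ preprojective, $R$ regular and $I$ preinjective, the spaces $\Hom(R,P)$, $\Hom(I,R)$, $\Ext^1(P,R)$ and $\Ext^1(R,I)$ vanish. In particular,
\begin{equation}\label{signs}
\langle\dimu P,\dimu R\rangle\ge0\ge\langle\dimu I,\dimu R\rangle.
\end{equation}
The regular representations are closed under images and extensions. The functor $\tau$ is an autoequivalence on them and preserves elementary representations. An indecomposable $M$ with $q(\dimu M)\le0$ is regular. Indecomposable preprojective or preinjective representations are determined by their dimension vectors and have no self-extensions.

Vector space duality interchanges $Q$ and $Q^{\rm op}$ and reverses the arguments of the Euler form. It shows that $\cR_Q=\cR_{Q^{\rm op}}$ and $\cE_Q=\cE_{Q^{\rm op}}$.

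The following asymptotic results are needed only for Theorem \ref{B}.

\begin{theorem}\label{asym}
The following statements hold.
\begin{enumerate}
\item \textup{(\cite{Bae86,Ker89})} If $X,Y$ are non-zero and regular, then $\Hom(X,\tau^tY)\ne0$ and $\Hom(\tau^tX,Y)=0$ for $t\gg0$.
\item \textup{(\cite{PT90,Rin94})} The maps $\Phi$ and $\Phi^{-1}$ have the same spectral radius $\rho>1$. For both it is a simple eigenvalue, and all other eigenvalues have smaller modulus. There are real vectors $\bz^\pm$ with strictly positive entries and $\Phi\bz^\pm=\rho^{\pm1}\bz^\pm$. Moreover, $\langle\bd,\bz^+\rangle>0$ for all $\bd\in\cR_Q$.
\end{enumerate}
\end{theorem}

\subsection{Regular dimension vectors}
We call the elements of $\cR_Q$ \emph{regular} and those of $\cE_Q$ \emph{elementary}. Let $\rep(Q,\bd)$ be the affine space of representations on the spaces $\kk^{d_i}$. We denote by $\reg(\bd)$ and $\cE(\bd)$ its subsets of regular and of elementary representations.

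\begin{lemma}[cf.\ {\cite[Lemma 1]{Rin13}}]\label{reg}
For $0\ne\bd\in\NN_0^n$ the following statements are equivalent.
\begin{enumerate}
\item $\bd\in\cR_Q$.
\item $\Phi^t\bd\ge0$ for all $t\in\ZZ$.
\item $\langle\bd,\dimu P\rangle\le0$ and $\langle\dimu I,\bd\rangle\le0$ for all indecomposable preprojective $P$ and indecomposable preinjective $I$ with dimension vector at most $\bd$.
\end{enumerate}
Moreover, $\reg(\bd)$ is open in $\rep(Q,\bd)$.
\end{lemma}

\begin{proof}
The equivalence of (1) and (2) is the cited lemma. There are only finitely many $P$ and $I$ as in (3), and $M\in\rep(Q,\bd)$ is regular if and only if $\Hom(M,P)=0=\Hom(I,M)$ for all of them. This proves openness and (1)$\Rightarrow$(3).

Assume (3), and choose $M\in\rep(Q,\bd)$ with $\dim\End(M)$ minimal. Then $\Ext^1(M',M'')=0$ whenever $M=M'\oplus M''$ (see \cite[Section 1]{Rin13}). An indecomposable preprojective summand $P$ of $M$ would therefore satisfy $\langle\bd,\dimu P\rangle=\dim\Hom(M,P)>0$. Preinjective summands are excluded dually.
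\end{proof}

If $P\ne0$ is preprojective, then for $t\gg0$ the vector $-\Phi^t\dimu P$ belongs to a non-zero preinjective representation. Together with the dual statement this gives:

\begin{corollary}\label{notpre}
A representation with dimension vector in $\cR_Q$ is neither preprojective nor preinjective.
\end{corollary}

\subsection{General subrepresentations}
For $0\le\be\le\bd$, let $\rep(Q,\bd)_\be$ be the set of representations having a subrepresentation with dimension vector $\be$. We write $\be\hookrightarrow\bd$ if this set is all of $\rep(Q,\bd)$. The next theorem is due to Schofield \cite[Sections 3 and 5]{Sch92}. The restriction on the characteristic was removed by Crawley-Boevey \cite{CB96}.

\begin{theorem}\label{schofield}
The set $\rep(Q,\bd)_\be$ is closed. We have $\be\hookrightarrow\bd$ if and only if $\langle\bff,\bd-\be\rangle\ge0$ for all $\bff\hookrightarrow\be$.
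\end{theorem}

\section{Elementary representations}

\subsection{General results}
Our starting point is Ringel's refinement of a criterion in \cite{Ker96}.

\begin{proposition}[{\cite[Appendix 1]{Rin16}}]\label{ringel}
A non-zero regular representation $E$ is elementary if and only if, for each subrepresentation $U\subseteq E$, either $U$ is preprojective or $E/U$ is preinjective.
\end{proposition}

We note two consequences. The first is \cite[Lemma 3.1]{Rin16}.

\begin{corollary}\label{cons}
Let $E$ be elementary.
\begin{enumerate}
\item $E$ has no subrepresentation $U$ with $\dimu U\prec\dimu E$.
\item If $X,Y$ are regular and $f\colon X\to E$, $g\colon E\to Y$ are non-zero, then $gf\ne0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) follows from Proposition \ref{ringel} and Corollary \ref{notpre}. In (2), the image $U$ of $f$ is regular and non-zero. So $E/U$ is preinjective and $\Hom(E/U,Y)=0$. Hence $g$ does not vanish on $U$.
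\end{proof}

The next result is the main step.

\begin{proposition}\label{key}
Let $\ba,\bb\in\cR_Q$, and assume that at least one of them is elementary. Then
\[ \ba\hookrightarrow\ba+\bb\iff\langle\ba,\bb\rangle\ge0. \]
If these conditions hold, then $\ba+\bb\notin\cE_Q$.
\end{proposition}

\begin{proof}
We have $\ba\hookrightarrow\ba+\bb$ for $Q$ if and only if $\bb\hookrightarrow\ba+\bb$ for $Q^{\rm op}$. By duality we may thus assume that $\ba=\dimu E$ with $E$ elementary. The implication from left to right is Theorem \ref{schofield} with $\bff=\ba$.

Suppose that $\langle\ba,\bb\rangle\ge0$, and let $\bff\hookrightarrow\ba$. Then $E$ has a subrepresentation $U$ with dimension vector $\bff$. If $U$ is preprojective, then $\langle\bff,\bb\rangle\ge0$ by \eqref{signs}. Otherwise $E/U$ is preinjective by Proposition \ref{ringel}, and \eqref{signs} gives
\[ \langle\bff,\bb\rangle=\langle\ba,\bb\rangle-\langle\dimu E/U,\bb\rangle\ge\langle\ba,\bb\rangle\ge0. \]
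Hence $\ba\hookrightarrow\ba+\bb$ by Theorem \ref{schofield}. The last assertion follows from Corollary \ref{cons}(1).
\end{proof}

\subsection{The existence criterion}
We now prove Theorem \ref{A} in a more precise form.

\begin{theorem}\label{main}
Let $\bd\in\cR_Q$. Then
\begin{equation}\label{locus}
\cE(\bd)=\reg(\bd)\setminus\bigcup_{\be\in\cE_Q,\ \be\prec\bd}\rep(Q,\bd)_\be,
\end{equation}
and the following statements are equivalent.
\begin{enumerate}
\item $\bd\in\cE_Q$.
\item $\langle\be,\bd-\be\rangle<0$ for all $\be\in\cE_Q$ with $\be\prec\bd$.
\item $\langle\bd-\be,\be\rangle<0$ for all $\be\in\cE_Q$ with $\be\prec\bd$.
\item $\cE(\bd)$ is dense and open in $\rep(Q,\bd)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The inclusion $\subseteq$ in \eqref{locus} is Corollary \ref{cons}(1). Conversely, let $M\in\reg(\bd)$ be not elementary. Among the non-zero regular subrepresentations $U\subsetneq M$ with $M/U$ regular, choose one of least dimension. If $0\ne U'\subsetneq U$ and $U/U'$ were both regular, then $M/U'$ would be regular as an extension of $M/U$ by $U/U'$. This contradicts the choice of $U$. So $U$ is elementary with $\dimu U\prec\bd$, which proves \eqref{locus}.

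(1)$\Rightarrow$(2). This is the last assertion of Proposition \ref{key}.

(2)$\Rightarrow$(4). By Theorem \ref{schofield}, each of the finitely many sets removed in \eqref{locus} is a proper closed subset of the irreducible variety $\rep(Q,\bd)$. By Lemma \ref{reg}, the set $\reg(\bd)$ is open and non-empty.

The implication (4)$\Rightarrow$(1) is clear. Finally, (3) is condition (2) for $Q^{\rm op}$, so it is equivalent to (1) as well.
\end{proof}

\subsection{Bounding the dimension}
We turn to Theorem \ref{B}. Note that $\bp=\sum_i\dimu P(i)$ satisfies $\langle\bp,\bd\rangle=|\bd|$.

\begin{lemma}\label{interior}
There is $\bv\in\cR_Q$ with $\bv+\bp\in\cR_Q$.
\end{lemma}

\begin{proof}
By Theorem \ref{asym}(2) there are $c,C>0$ such that, for all $t\in\ZZ$, we have $\|\Phi^t\|\le C\rho^{|t|}$ and all entries of $\Phi^t(\bz^++\bz^-)$ are at least $c\rho^{|t|}$. Let $\bv$ be obtained by rounding up the entries of $N(\bz^++\bz^-)$. The distances of $\bv$ and $\bv+\bp$ from $N(\bz^++\bz^-)$ are bounded independently of $N$. For large $N$, both vectors therefore satisfy Lemma \ref{reg}(2).
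\end{proof}

Following Kerner and Lukas \cite{KL96}, we choose a member of a $\tau$-orbit by comparing it with a fixed regular representation.

\begin{proposition}\label{bound}
Let $\bv$ and $\bw=\bv+\bp$ be regular. Every $\Phi$-orbit in $\cE_Q$ contains a vector $\bd$ with $|\bd|\le|\bw|(|\Phi\bv|+|\Phi^2\bv|)$.
\end{proposition}

\begin{proof}
Choose regular representations $V,W$ with dimension vectors $\bv,\bw$, and let $E$ be elementary. By Theorem \ref{asym}(1), the number
\[ \langle\bv,\dimu\tau^tE\rangle=\dim\Hom(V,\tau^tE)-\dim\Hom(\tau^tE,\tau V) \]
is positive for $t\gg0$ and negative for $t\ll0$. After replacing $E$ by a translate, $\bd=\dimu E$ satisfies
\[ \langle\bv,\bd\rangle<0\le\langle\bv,\Phi\bd\rangle. \]
The first inequality provides a non-zero map $g\colon E\to\tau V$. The second gives
\[ \langle\Phi^{-1}\bw,\bd\rangle=\langle\bv,\Phi\bd\rangle+|\Phi\bd|>0, \]
and hence a non-zero map $f\colon\tau^{-1}W\to E$. By Corollary \ref{cons}(2), composition with $g$ and with $f$ yields injective linear maps
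\[ \Hom(W,E)\to\Hom(W,\tau V),\qquad \Hom(E,\tau V)\to\Hom(\tau^{-1}W,\tau V)\cong\Hom(W,\tau^2V). \]
Consequently,
\[ |\bd|=\langle\bw,\bd\rangle-\langle\bv,\bd\rangle\le\dim\Hom(W,E)+\dim\Hom(E,\tau V)\le|\bw||\Phi\bv|+|\bw||\Phi^2\bv|. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The first two assertions have just been shown. The set $\cR_Q$ is independent of $\kk$ by Lemma \ref{reg}. So is $\cE_Q$, by Theorem \ref{main} and induction on $|\bd|$.

For the algorithm, note that $\rho$ and suitably normalized $\bz^\pm$ are real algebraic and can be computed exactly. The indecomposable preprojective representations have the dimension vectors $\Phi^{-t}\dimu P(i)$ with $t\ge0$. If such a vector is at most $\bd$, then
\[ \rho^tz^+_i=\langle\Phi^{-t}\dimu P(i),\bz^+\rangle\le\sum_jd_jz_j^+, \]
which bounds $t$. The dual bound holds for preinjective representations. Thus Lemma \ref{reg}(3) decides membership in $\cR_Q$.

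We can now find $\bv$ by search, and use Theorem \ref{main} to list all elementary vectors within the bound of Proposition \ref{bound}. It remains to sort this list into orbits. If $\bd'=\Phi^t\bd$, then $\langle\bd,\bz^+\rangle=\rho^t\langle\bd',\bz^+\rangle$. Both brackets are positive, so there is at most one $t$ to be tested.
\end{proof}

\section{Stars and Kronecker quivers}

\subsection{A closed criterion for stars}
Let $\br=(r_1,\dots,r_l)$ with all $r_j\ge3$. In this subsection $Q$ has one source $0$, sinks $1,\dots,l$, and $r_j$ arrows $0\to j$. We write dimension vectors as $(x,\by)$ with $\by\in\NN_0^l$, and use a dot for the standard scalar product. Then
\begin{equation}\label{starform}
\langle(a,\bs),(b,\bt)\rangle=\bs\cdot\bt-a(\br\cdot\bt-b).
\end{equation}

\begin{lemma}\label{starreg}
The following statements hold.
\begin{enumerate}
\item If $(x,\by)$ is regular, then $0<x<\br\cdot\by$.
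\item If $0<x<\br\cdot\by$ and $y_j<r_j$ for all $j$, then $(x,\by)$ is regular.
\item If $(x,\by)$ is regular and $x=1$ or $\br\cdot\by-x=1$, then $(x,\by)$ is elementary.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Representations with $x=0$ are projective. The socle of a regular representation does not contain the injective representation $S(0)$. Its injective hull therefore has dimension vector $(\br\cdot\by,\by)$, and the inclusion into this hull is proper.

(2) The projective representation $P(0)$ has a quotient with dimension vector $(1,\by)$, and this quotient is indecomposable. Applying the reflection functor at $0$ and then duality, we get an indecomposable representation of $Q$ with dimension vector $(\br\cdot\by-1,\by)$. On both vectors $q$ takes the value $1-\sum_jy_j(r_j-y_j)$, which is negative since $\by\neq0$. So both are regular. Now $(x,\by)$ is a convex combination of them, and Lemma \ref{reg}(2) applies.

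(3) By (1), such a vector is not a sum of two regular vectors.
\end{proof}

\begin{theorem}\label{star}
Let $\bd=(x,\by)$ with $0<x<\br\cdot\by$ and $y_j<r_j$ for all $j$. The following statements are equivalent.
\begin{enumerate}
\item $\bd\in\cE_Q$.
\item $|x-\br\cdot\bt|\ge\bt\cdot(\by-\bt)$ for all integer vectors $0\le\bt\le\by$.
\item $\bd\in\cS_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The vector $\bd$ is regular by Lemma \ref{starreg}(2). Every decomposition $\bd=\ba+\bb$ into dimension vectors has the form
\[ \ba=(a,\by-\bt),\qquad\bb=(\br\cdot\bt-c,\bt),\qquad a-c=x-\br\cdot\bt, \]
and \eqref{starform} gives $\langle\ba,\bb\rangle=\bt\cdot(\by-\bt)-ac$.

(2)$\Rightarrow$(3). If $\ba$ and $\bb$ are regular, then $a,c\ge1$ by Lemma \ref{starreg}(1). Hence $ac>|a-c|\ge\bt\cdot(\by-\bt)$, that is, $\langle\ba,\bb\rangle<0$.

(3)$\Rightarrow$(1). This follows from Theorem \ref{main}.

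(1)$\Rightarrow$(2). Suppose that $\bt$ violates the inequality. Then $\bt\ne0$ and $\bt\ne\by$. Choose $a,c$ with $a-c=x-\br\cdot\bt$ and $\min\{a,c\}=1$. Since $y_j<r_j$ for all $j$, we have
\[ \max\{a,c\}=ac=|x-\br\cdot\bt|+1\le\bt\cdot(\by-\bt)<\min\{\br\cdot\bt,\ \br\cdot(\by-\bt)\}. \]
By Lemma \ref{starreg}, the corresponding vectors $\ba,\bb$ are regular and one of them is elementary. As $\langle\ba,\bb\rangle\ge0$, Proposition \ref{key} shows that $\bd\notin\cE_Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(3)]
Let $w_2,\dots,w_l$ and $w\le\sum_jw_j$ be positive integers. It is NP-complete to decide whether $w$ is the sum of a subfamily of the $w_j$ (see \cite{GJ79}). Put
\[ \br=(3,3w_2,\dots,3w_l),\qquad\by=(2,1,\dots,1),\qquad x=3+3w. \]
Theorem \ref{star} applies to these data. For $0\le\bt\le\by$, the number $\bt\cdot(\by-\bt)$ is $1$ if $t_1=1$, and $0$ otherwise. If $t_1=1$, then $x-\br\cdot\bt=3(w-\sum_{j\ge2}t_jw_j)$. Hence $(x,\by)$ is elementary exactly when no subfamily has sum $w$.
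\end{proof}

\subsection{Kronecker quivers}
Now let $l=1$, so that $Q=K_r$. We recall some facts from \cite[Sections 1 and 3.1]{Bis24}. The regular vectors are the $(x,y)\in\NN^2$ with $x^2+y^2<rxy$. The maps
\[ \sigma(x,y)=(rx-y,x),\qquad\delta(x,y)=(y,x) \]
preserve $\cR_{K_r}$ and $\cE_{K_r}$, and $\sigma^2=\Phi$. On the slopes $\xi=x/y$ of regular vectors, $\sigma$ acts by $\xi\mapsto r-1/\xi$. This map is increasing, has no fixed point in the interval $\xi^2-r\xi+1<0$, and sends $1$ to $r-1$. So $\sigma$ generates a free action on $\cR_{K_r}$ with fundamental domain
\[ \cD_r=\{(x,y)\in\NN^2\mid y\le x<(r-1)y\}\supseteq\cF_r. \]
The map $\delta\sigma^{-1}\colon(x,y)\mapsto(ry-x,y)$ takes $\cD_r\setminus\cF_r$ into $\cF_r$.

The next lemma is \cite[3.3]{Bis24}. We derive it from Proposition \ref{key}, so that the whole of $(\ast)$ follows from Section 2.

\begin{lemma}\label{ysmall}
If $(x,y)\in\cD_r$ is elementary, then $y<r$.
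\end{lemma}

\begin{proof}
We may assume that $(x,y)\in\cF_r$. Suppose that $y\ge r$, and put
\[ t=\max\{\lceil x/r\rceil,\ y-r+1\},\quad c=rt-x+1\ge1,\quad\ba=(1,y-t),\quad\bb=(x-1,t). \]
Since $\lceil x/r\rceil\le\lceil y/2\rceil<y$, we have $1\le y-t<r$. So $\ba$ is elementary by Lemma \ref{starreg}.

We claim that $c\ge t/(r-1)$. This is clear for $t<r$. For $t\ge r$, the estimate $x\le ry/2\le r(t+r-1)/2$ gives
\[ c\ge\tfrac r2(t-r+1)+1\ge t-r+2\ge t/(r-1). \]
As $x-1\ge y-1\ge t$, the slope $(x-1)/t=r-c/t$ lies between $1$ and $r-\frac1{r-1}$. The polynomial $\xi^2-r\xi+1$ is negative at both of these points, so $\bb$ is regular.

We have $\langle\ba,\bb\rangle=t(y-t)-c$. If $t=y-r+1$, this equals $x-1-t\ge0$. Otherwise $t=\lceil x/r\rceil\ge2$ and $c\le r\le y$. If in addition $y\ge4$, then $t\le\lceil y/2\rceil\le y-2$, and $t(y-t)\ge2(y-2)\ge y\ge c$. In both cases Proposition \ref{key} gives a contradiction.

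The only remaining case is $r=3$ and $(x,y)=(4,3)$. Here we apply Proposition \ref{key} to $(2,2)$ and the elementary vector $(2,1)$, which satisfy $\langle(2,2),(2,1)\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1)]
We have $\langle\sigma\ba,\sigma\bb\rangle=\langle\ba,\bb\rangle=\langle\delta\bb,\delta\ba\rangle$. In particular, $\cS_1$ is $\sigma$-invariant. It contains $\cE_{K_r}\cap\cD_r$ by Lemma \ref{ysmall} and Theorem \ref{star}, and hence all of $\cE_{K_r}$. The other inclusion follows from Theorem \ref{main}.
\end{proof}

\begin{proposition}\label{param}
Let $(x,y)\in\cD_r$. Write $x=ir+u$ with $0\le u<r$, and put $j=y-1-i\ge0$. Then $(x,y)$ is elementary if and only if
\[ y<r\qquad\text{and}\qquad i(j+1)\le u\le r-(i+1)j. \]
\end{proposition}

\begin{proof}
By Lemma \ref{ysmall} we may assume that $y<r$. On $[0,y]$, the function $x-rt-t(y-t)$ of $t$ is then decreasing, and $rt-x-t(y-t)$ is increasing. So it suffices to test Theorem \ref{star}(2) for $t=i$ and $t=i+1$. This gives the stated inequalities.
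\end{proof}

For $u>0$, solving these inequalities for $y$ yields $(\ast)$. For $u=0$ we have $i\geq1$, and both $(\ast)$ and the condition of the proposition fail.

\begin{proof}[Proof of Theorem \ref{D}]
We list the triples $(i,j,u)$ that describe $\cE_{K_r}\cap\cD_r$. Membership in $\cD_r$ means that $ir+u\ge y$ and $jr+(r-u)>y$. Given $y<r$, the first condition is automatic if $i\ge1$, and the second if $j\ge1$. Proposition \ref{param} thus leads to the following table, where $s_+=\max\{0,s\}$.
\[
\begin{array}{c|c|c}
&\text{range of }u&\text{number of values}\\\hline
i=j=0&1\le u\le r-2&r-2\\
i=0,\ j\ge1&j+1\le u\le r-j&(r-2j)_+\\
i\ge1,\ j=0&i\le u\le r-i-2&(r-2i-1)_+\\
i,j\ge1&i(j+1)\le u\le r-(i+1)j&(r+1-2ij-i-j)_+
\end{array}
\]
Whenever one of these ranges is non-empty, the conditions $0\le u<r$ and $y=i+j+1<r$ hold automatically.

(1) The first three rows contribute
\[ (r-2)+\sum_{s\ge2}(r-s)_+=\tfrac12(r-2)(r+1) \]
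vectors. Each $\sigma$-orbit consists of two $\Phi$-orbits, so the exact formula follows. For $1\le i\le r$, comparison with an integral gives
\[ \sum_{j\ge1}\big(r+1-i-(2i+1)j\big)_+=\frac{(r+1-i)^2}{2(2i+1)}+O(r)=\frac{r^2}{2(2i+1)}+O(r), \]
uniformly in $i$. Larger $i$ do not contribute. Summation over $i$ yields $\frac14r^2\log r+O(r^2)$, as required.

(2) We have to show that $r\ge2y-1$. In the first three rows this is immediate. In the last row, if $(i,j)\ne(1,1)$, then $(2i-1)(2j-1)\ge3$, and therefore
\[ r\ge2ij+i+j\ge2(i+j)+1=2y-1. \]
If $i=j=1$, then $y=3$ and $r\ge4$, so the inequality fails only for $r=4$. Finally, the vector $(\lceil r/2\rceil,\lceil r/2\rceil)\in\cF_r$ occurs in the second row.
\end{proof}

\section{The depth of the recursion}

The rule that produces $\cS_{m+1}$ from $\cS_m$ reverses inclusions, and it fixes $\cE_Q$ by Theorem \ref{main}. It also produces $\cS_0$ from $\cS_{-1}:=\varnothing$. Hence
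\[ \cS_{-1}\subseteq\cS_1\subseteq\cS_3\subseteq\dots\subseteq\cE_Q\subseteq\dots\subseteq\cS_2\subseteq\cS_0, \]
and $\cS_m=\cE_Q$ implies $\cS_{m'}=\cE_Q$ for all $m'\ge m$.

For $r\ge3$, let $Q=T_r$ be the quiver with arrows $\alpha\colon1\to2$, $\beta\colon2\to3$ and $\gamma_1,\dots,\gamma_r\colon1\to3$. Its Euler form can be written as
\begin{equation}\label{triform}
\langle\ba,\bb\rangle=a_1b_1+a_3b_3-(r+1)a_1b_3+(a_2-a_1)(b_2-b_3).
\end{equation}

\begin{lemma}\label{tri}
Let $\bd=(x,v,y)$ with $x,y\ge1$, $v\ge0$ and $x+y\le r$.
\begin{enumerate}
\item The vector $\bd$ is regular.
\item If $v\le\min\{x,y\}$, then $\bd$ is elementary.
\item Let $x<v\le y$. If $\be\prec\bd$ is elementary and $\langle\be,\bd-\be\rangle\ge0$, then $\be=(x,x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume first that $v\le y$. We define a representation $M$ on the spaces
\[ M_1=\kk[X]_{<x},\qquad M_2=\kk^v,\qquad M_3=(\kk[X]_{<y})^*, \]
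where the subscripts bound the degree. Let $M(\gamma_s)(f)$ be the functional that sends $g$ to the coefficient of $X^{s-1}$ in $fg$. These are the Kronecker maps used in \cite[Section 4]{Liu23}. Let $M(\alpha)$ be of maximal rank and $M(\beta)$ injective.

For $f\ne0$, the functionals $M(\gamma_s)(f)$ have no common zero $g\ne0$, because $fg$ is non-zero of degree less than $r$. So they span $M_3$. For every subrepresentation $U\subseteq M$ we conclude:
\begin{equation}\label{full}
U_1\ne0\ \Longrightarrow\ U_3=M_3.
\end{equation}
If instead $U_1=0$, then $U$ is a direct sum of copies of $P(2)$ and $P(3)$, since $M(\beta)$ is injective.

Suppose that $M=U\oplus U'$ with $U_1\ne0$. Then \eqref{full} gives $U'_3=0$ and then $U'_1=0$, and $U'_2=0$ follows from the injectivity of $M(\beta)$. So $M$ is indecomposable. As $1\le x,y\le r-1$, we have
\[ q(\bd)=(x^2+y^2-rxy)+v(v-x-y)\le0. \]
Hence $M$ is regular.

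(1) We have just seen that $(x,0,y)$ is regular, so it suffices to show that $S(2)$ is regular. Consider two representations with dimension vector $(1,1,1)$ in which $\gamma_1$ acts non-trivially, the first with $\alpha=0\ne\beta$ and the second with $\alpha\ne0=\beta$. Both are indecomposable, and they are regular since $q(1,1,1)=1-r$. Now $S(2)$ is a quotient of the first and a subrepresentation of the second, hence the image of a map between regular representations.

(2) Here $M(\alpha)$ is surjective. If $U_1\ne0$, then \eqref{full} shows that $M/U$ is a direct sum of copies of $I(1)$ and $I(2)$. If $U_1=0$, then $U$ is projective. So $M$ is elementary by Proposition \ref{ringel}.

(3) By Proposition \ref{key}, $M$ has a subrepresentation $U$ with dimension vector $\be$. It is not projective by Corollary \ref{notpre}, so $U_1\ne0$ and $e_3=y$. A representation that vanishes at $3$ but not at $1$ has a summand $I(1)$ or $I(2)$. Since $\bd-\be$ is regular, it follows that $e_1=x$. As $M(\alpha)$ is injective, $e_2\ge x$.

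Suppose that $e_2>x$. Then $\be$ is the sum of the elementary vector $(x,x,y)$ and the regular vector $(0,e_2-x,0)$, and $\langle(x,x,y),(0,e_2-x,0)\rangle=0$ by \eqref{triform}. This contradicts Proposition \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Fix $m\ge1$. Given $r$, we put $x_0=1$ and
\[ h_j=\big\lceil\sqrt{(r+1)x_j}\,\big\rceil,\qquad x_{j+1}=x_j+2h_j+1,\qquad y_j=\lfloor r/2\rfloor+j. \]
Induction shows that $x_j/r\to0$ as $r\to\infty$, for each fixed $j$. We can therefore choose $r$ such that $x_m\le y_0$ and $x_m+y_m\le r$. By Lemma \ref{tri}(2), the vectors $\bd_j=(x_j,x_j,y_j)$ with $0\le j\le m$ are elementary for $T_r$.

We claim that $\bd_j\notin\cS_{2j-1}$. This is trivial for $j=0$. Assume it for some $j<m$, and consider
\[ \ba=(x_j,\,x_j+h_j,\,y_j),\qquad\bb=\bd_{j+1}-\ba=(2h_j+1,\,h_j+1,\,1). \]
Both are regular by Lemma \ref{tri}(1). Since $x_j<x_j+h_j\le y_j$, Lemma \ref{tri}(3) shows that $\langle\be,\ba-\be\rangle<0$ for every elementary $\be\prec\ba$ other than $\bd_j$. By assumption $\cS_{2j-1}\subseteq\cE_Q\setminus\{\bd_j\}$, and so $\ba\in\cS_{2j}$. On the other hand, \eqref{triform} gives
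\[ \langle\ba,\bb\rangle=x_j(2h_j+1)+y_j-(r+1)x_j+h_j^2>0. \]
Hence $\bd_{j+1}\notin\cS_{2j+1}$, which proves the claim.

Thus $\cS_{2m-1}\ne\cE_Q$. Since $m\le2m-1$, we also have $\cS_m\ne\cE_Q$.
\end{proof}

\section{Examples}

\begin{example}
Theorem \ref{D} gives the following values. The first is Ringel's result \cite{Rin16}.
\[
\begin{array}{c|cccccccc}
r&3&4&5&6&7&8&9&10\\\hline
e(K_r)&4&12&22&34&52&72&94&122
\end{array}
\]
For $r=4$, the six $\sigma$-orbits are those of $(1,1)$, $(2,1)$, $(2,2)$, $(3,2)$, $(5,2)$ and $(6,3)$. The last vector shows that $r=4$ has to be excluded in Theorem \ref{D}(2).
\end{example}

\begin{example}
For the quiver $T_{12}$, the vector $(6,6,6)$ is elementary by Lemma \ref{tri}. It is the sum of the regular vectors $\ba=(1,3,5)$ and $\bb=(5,3,1)$, and $\langle\ba,\bb\rangle=1$. So Proposition \ref{key} fails if neither vector is assumed to be elementary.
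\end{example}

\begin{example}
Theorem \ref{A} does not extend to arbitrary fields. Over the reals, consider the representation of $K_4$ with the quaternions at both vertices, where the arrows act by multiplication with $1,\mathrm i,\mathrm j,\mathrm k$. Each non-zero vector at the source generates the whole space at the sink. The representation is therefore indecomposable, regular and elementary. However, its dimension vector is $(1,3)+(3,1)$, both summands are elementary, and $\langle(1,3),(3,1)\rangle=2$.
\end{example}

\end{document}
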